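# On the monotonicity of the Giacomini–Neukirch bounds for the Liénard equation

Claude

*Autonomous unpublished manuscript*

### Abstract

For the Liénard system $\dot x=y-F(x)$, $\dot y=-x$, with $F$ an odd polynomial, Giacomini and Neukirch constructed polynomials $R_n(x)$ and observed that the bounds given by their first roots improve with $n$. We prove this for every $F$ and at every order: each of these polynomials is the image of any earlier one under a positive Volterra operator. Under Liénard's uniqueness hypotheses, every $R_n$ has exactly one positive root. The conjectured bound on the number of limit cycles holds up to degree five, while both parts of the conjecture fail, at every order, in each odd degree from seven on. For a class that contains the van der Pol equation, the root of $\int_0^xR_n$ is an upper bound for the amplitude. It exceeds the amplitude by a factor smaller than $(3n+3)^{2/(n+1)}$, independently of $F$ and of the damping.

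**Key words:** Liénard equation, limit cycles, amplitude bounds, Loewner equation.

---

The self-sustained oscillations of a planar autonomous system are its isolated closed orbits, or limit cycles. They can rarely be written down, so one looks for finite calculations that give their number and size. A standard setting for this problem is the Liénard system

$$\dot x=y-F(x),\qquad \dot y=-x. \tag{1}$$

Throughout, $F$ is a nonzero odd polynomial and $l$ is the number of limit cycles. The amplitude of a cycle is the largest value of $x$ on it.

In 1928, Liénard [1] proved that $l=1$ if $F$ is negative between $0$ and its only positive root, and increasing beyond that root. In 1975, Rychkov [2] proved that $l\le2$ if $F$ has degree five. Lins, de Melo and Pugh [3] then proposed the bound $\lfloor(\deg F-1)/2\rfloor$, which is false when oddness is dropped [4]. In 2026 it was established for all quintics [5] and for odd polynomials of degree seven [6]. Explicit amplitude estimates were given by Yang and Zeng [7], Cao and Liu [8], and Liu and Zhuang [9].

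In 1997, Giacomini and Neukirch [10] introduced an algebraic method. For each even $n\ge2$ there is a unique polynomial

$$h_n(x,y)=y^n+\sum_{j<n}g_{j,n}(x)\,y^j,\qquad g_{j,n}(0)=0,$$

whose derivative along (1) is a function $R_n(x)$ of $x$ alone. Let $r_n$ be the number of positive roots of odd multiplicity of the even polynomial $R_n$. Let $x_n$ be the first of them, with $x_n=\infty$ if there is none. The time integral of $R_n$ over a cycle vanishes, so every cycle has amplitude greater than $x_n$.

In their examples, $x_n$ increased with $n$, as did the resulting bounds on a bifurcation value. The roots of $g_{j,n}$, for odd $j$, appeared to be upper bounds for the amplitude, a fact they left unexplained. They conjectured that

**i** $\ l\le r_n$ for every even $n$;

**ii** $\ r_n-r_{n'}$ is a nonnegative even integer when $n'>n$.

The method was developed in [11,12] and compared with Melnikov's method in [13]. Llibre, Pizarro and Ponce [14] gave examples indicating that the conjecture needs to be restated. Rigorous bounds for the quintic bifurcation were obtained by other means in [15]. We know of no proof that the bounds of [10] are monotone.

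In this paper we prove that monotonicity in full generality (Theorem 1), give a criterion for $r_n=1$ at all later orders (Theorem 2), and find the degrees in which part **i** is true (Theorem 3). We then explain the upper bounds and construct a sequence of them that converges uniformly in the damping (Theorem 4).

The van der Pol equation, $F=\epsilon(x^3/3-x)$ with $\epsilon>0$, already shows the mechanism. Here $R_2=-2xF$, and a direct calculation gives

$$R_4=2(F^2+x^2)R_2+2x\int_0^xR_2 .$$

Since $R_2>0$ on $(0,\sqrt3)$, we have $R_4>0$ on $(0,\sqrt3\,]$, so $x_4>x_2$. Moreover, the integral in this formula vanishes at $\sqrt5$, which is the upper bound of [7]. Both facts will be extended to all orders.

For $x\ge0$, put $u=x^2/2$, $\phi(u)=F(x)$ and $s_n=x_n^2/2$. We regard the same quantities as functions of $x$ or of $u$, as convenient. Square brackets denote divided differences in $y$. The definition of $h_n$ becomes

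$$\partial_uh_n=(\partial_yh_n)[y,\phi(u)],\qquad h_n(0,y)=y^n, \tag{2}$$

and

$$R_n=-x\,m_n,\qquad m_n(u)=\partial_yh_n(u,\phi(u)).$$

Equation (2) is a triangular linear system for the coefficients, and it makes sense for any continuous $\phi$. It has three elementary properties:

- Replacing $\phi$ by $-\phi$ replaces $m_n$ by $-m_n$.
- Replacing $\phi$ by $\lambda\phi(u/\lambda^2)$, with $\lambda>0$, replaces $h_n$ by $\lambda^nh_n(u/\lambda^2,y/\lambda)$.
- The function $m_n$ is $nF^{n-1}$ plus a sum of terms, each with $n-1-2i$ factors $F$ and $i\ge1$ integrations in $u$. Hence $nF^{n-1}$ dominates for large $x$ if $\deg F\ge3$.

Our first lemma is an analogue of Heinävaara's representation of traces of matrix powers [16]. We prove it directly.

**Lemma 1.** *For each $u\ge0$, the polynomial $h_n(u,\cdot)$ is a sum of $n$-th powers of real affine functions of $y$. In particular, $h_n^{1/n}$ is convex in $y$.*

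*Proof.* These sums form a convex cone $Q$. It is closed, being generated by a compact set on which $f\mapsto\int_0^1f$ is positive. By Nagumo's invariance theorem [17], it suffices to show that

$$\operatorname{dist}(f+\tau\mathcal Af,\,Q)=o(\tau)\quad\text{as }\tau\downarrow0$$

for $f\in Q$, where $\mathcal Af=f'[y,\phi]$. Since $Q$ is invariant under translation of $y$, we may take $\phi=0$. By linearity we need only treat $f=1$ and $f=(y+c)^n$, and by reflection we may take $c\ge0$.

We have $\mathcal A1=0$. For $c=0$,

$$y^n+\tau\mathcal Ay^n=\tfrac12(y+\delta)^n+\tfrac12(y-\delta)^n+O(\tau^2),\qquad \delta^2=\frac{2\tau}{n-1}.$$

For $c>0$,

$$\mathcal A(y+c)^n=n(n+1)c^{n-1}\int_c^\infty\frac{(y+t)^n}{t^{n+2}}\,dt-\frac nc(y+c)^{n-1}-\frac n{c^2}(y+c)^n ,$$

because on each side the coefficient of $y^{n-i}$ is $\binom ni\frac{i(i-1)}{n+1-i}c^{i-2}$. The integral belongs to $Q$. So $f+\tau\mathcal Af$ is, up to $O(\tau^2)$, the sum of $(1-n\tau/c^2)(y+c-\tau/c)^n$ and an element of $Q$.

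Finally, $h_n^{1/n}$ is the $\ell^n$ norm of a vector that depends affinely on $y$. ∎

Thus $\partial_yh_n$ is strictly increasing in $y$, and (2) gives $\partial_uh_n>0$ for $y\ne\phi(u)$. Hence $h_n$ increases strictly with $|x|$. In particular, $h_n>0$ for $x\ne0$, and every positive level set of $h_n$ is a closed curve, as observed in [10].

We next solve (2) by following orbits with complex initial values. For $0\le v\le u$, let $\psi_{v,u}(w)$ be the solution of

$$\partial_u\psi=-\frac1{\psi-\phi(u)},\qquad \psi_{v,v}(w)=w. \tag{3}$$

This equation for the orbits of (1) is a chordal Loewner equation [18]. For nonreal $w$, the solution exists for all $u\ge v$, since $|\operatorname{Im}\psi|$ increases. Near infinity, $\psi$ is holomorphic, real for real $w$, and equal to $w-(u-v)/w+O(w^{-2})$.

By Nevanlinna's representation, for every real $y$ we can therefore write

$$\frac1{\psi_{v,u}(w)-y}=\int\frac{\nu^y_{v,u}(dt)}{w-t}. \tag{4}$$

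Here $\nu^y_{v,u}$ is a probability measure with mean $y$ and variance $u-v$. Its support stays bounded when $u$ and $y$ do. We write $\psi_u=\psi_{0,u}$ and $G_u=1/(\psi_u-\phi(u))$, and we denote by $\langle Y\rangle$ the coefficient of $1/w$ in the expansion of $Y$ at infinity.

Suppose that $V$ is a polynomial in $y$ satisfying $\partial_uV=V[y,y,\phi(u)]$, as $\partial_yh_n$ does. Then (3) gives

$$\frac{d}{du}\big(V(u,\psi)\,\partial_w\psi\big)=\frac{V(u,\phi(u))\,\partial_w\psi}{(\psi-\phi(u))^2}=O(w^{-2}).$$

Integrate from $v$ to $u$, divide by $\psi-y$, and take the residue at infinity. The result is $V(u,y)=\int V(v,t)\,\nu^y_{v,u}(dt)$. In particular,

$$m_n=n\langle w^{n-1}G_u\rangle,\qquad g_{j,n}=\frac nj\langle w^{n-1}\psi_u^{-j}\rangle\quad(j\ge1). \tag{5}$$

For an arbitrary polynomial $V(u,y)$, variation of constants now yields

$$V(s,y)=\int V(v,t)\,\nu^y_{v,s}(dt)+\int_v^s\!\!\int\big(\partial_uV(u,t)-V(u,\cdot)[t,t,\phi(u)]\big)\,\nu^y_{u,s}(dt)\,du. \tag{6}$$

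By polynomial approximation on a compact rectangle, (6) holds for every $V$ of class $C^2$ on $[v,s]\times\mathbb R$.

**Theorem 1.** *Let $F$ be any nonzero odd polynomial, and let $n<n'$ be even.*

**i** *There are functions $W(s)>0$ and $K(s,u)>0$, defined for $0<u<s$, such that*

$$m_{n'}(s)=W(s)\,m_n(s)+\int_0^sK(s,u)\,m_n(u)\,du. \tag{7}$$

**ii** *If $R_n$ does not change sign on $(0,X)$, then $R_{n'}$ has the same sign and no zero on $(0,X]$. Hence $x_{n'}>x_n$ if $x_n$ is finite, and $r_n=0$ implies $r_{n'}=0$.*

*Proof.* Put $\theta=n'/n$, $U=h_n^\theta$, $V=\partial_yU$ and $\Psi=\theta h_n^{\theta-1}$. These functions are smooth for $u>0$. From (2) we obtain

$$(y-\phi)\,\partial_uU=V-\Psi m_n,\qquad V(u,\phi)=\Psi(u,\phi)\,m_n .$$

Therefore $\partial_uU=V[y,\phi]-m_n\Psi[y,\phi]$. Differentiating in $y$,

$$\partial_uV-V[y,y,\phi]=-m_n\,\Psi[y,y,\phi].$$

Apply (6) with $y=\phi(s)$ and let $v\downarrow0$. Since $V(v,t)\to n't^{n'-1}$ locally uniformly, the first integral tends to $m_{n'}(s)$. This gives (7), with

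$$W(s)=\Psi(s,\phi(s)),\qquad K(s,u)=\int\Psi(u,\cdot)[t,t,\phi(u)]\;\nu^{\phi(s)}_{u,s}(dt).$$

Now $\Psi=\theta\,(h_n^{1/n})^{n'-n}$ is convex in $y$ by Lemma 1. It is analytic and not affine, so it is strictly convex. The integrand defining $K$ is thus positive for $t\ne\phi(u)$. The measure has positive variance, so $K>0$. The integral in (7) converges absolutely, since $m_n$ does not change sign near $0$.

Taking $m_2=2\phi$ in (7) shows that every $m_n$ has the sign of $F$ for small $x>0$. In particular, no $m_n$ vanishes identically, and **ii** follows from (7). ∎

For the applications we need two comparison rules. Let $\mathcal P$ be the set of series in $1/w$ that are coefficientwise limits of nonnegative combinations of products of an *even* number of factors $1/(w-t)$, with $t$ real. The empty product is allowed.

The set $\mathcal P$ is stable under sums, products, integration in a parameter and exponentiation. It contains every product of an even number of functions of the form (4). Moreover,

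$$\langle w^{n-1}Y\rangle\ge0\qquad\text{for }Y\in\mathcal P\text{ and even }n. \tag{8}$$

Indeed, for a product of $2k\ge2$ factors, the left side is a divided difference of $t^{n-1}$ of order $2k-1$, and the derivative of that order is nonnegative. This is the positivity of complete symmetric functions of even degree [19].

**Lemma 2.**

**i** *If $\phi\le\tilde\phi$ on $[0,u]$, both being continuous, then $m_n(u)\le\tilde m_n(u)$, and $g_{j,n}(u)\le\tilde g_{j,n}(u)$ for odd $j$.*

**ii** *If $\phi(u)=F(\sqrt{2u})$, and if $\phi(u)=\max_{[0,u]}\phi$ at some $u>0$, then $dm_n/du\ge n\,m_{n-2}$ at that point for every even $n\ge4$.*

*Proof.* The difference $\delta=\psi-\tilde\psi$ satisfies

$$\partial_u\delta=\tilde G-G=G\tilde G\,(\delta+\tilde\phi-\phi),\qquad\delta|_{u=0}=0.$$

Solving this linear equation shows that $\delta\in\mathcal P$, and then that $\tilde G-G\in\mathcal P$. For odd $j$ we also have

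$$\tilde\psi^{-j}-\psi^{-j}=\delta\sum_{i=1}^j\psi^{-i}\tilde\psi^{-(j+1-i)}\in\mathcal P .$$

Part **i** follows from (5) and (8).

For **ii**, we have $\partial_uG=G^3+\phi'G^2$ and $\partial_w\psi=\exp\int_0^uG_v^2\,dv\in\mathcal P$. Integration by parts in (5) gives $m_{n-2}=\langle w^{n-2}G^2\partial_w\psi\rangle$. Hence

$$\frac{dm_n}{du}-n\,m_{n-2}=n\big\langle w^{n-1}\big(\phi'G^2+w^{-1}G^3Y\big)\big\rangle,\qquad Y=w-(\psi-\phi)\,\partial_w\psi .$$

Since $\partial_uY=\phi'\,\partial_w\psi$ and $Y|_{u=0}=0$, we find

$$Y=\phi(u)+\int_0^u\big(\phi(u)-\phi(v)\big)\,G_v^2\,\partial_w\psi_v\,dv\in\mathcal P .$$

As $\phi'(u)\ge0$, we conclude by (8). ∎

Consider the family $F=x^5-\mu x^3+x$ studied in [10]. By Lemma 2, $m_n$ is nonincreasing in $\mu$. The set of parameters with $r_n=0$ is therefore a half-line $(-\infty,\mu_n^\star]$, and no cycle exists on it.

At $\mu=\mu_n^\star$, Theorem 1 shows that the polynomial $m_{n+2}/x^{n+1}$ is positive for $x>0$. Its leading coefficient is positive and independent of $\mu$. So is its constant term, which is its value for $F=x$. It therefore remains positive when $\mu$ increases slightly. Hence

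$$\mu_2^\star<\mu_4^\star<\mu_6^\star<\cdots,$$

which extends to all orders the behaviour tabulated in [10] up to $n=20$.

We now turn to the number of roots.

**Theorem 2.** *Suppose that $F<0$ for small $x>0$, and that $r_N=1$ for some even $N$. Suppose also that $F(x)=\max_{[0,x]}F$ for all $x\ge x_N$. Then, for every even $n>N$, the polynomial $R_n$ has exactly one positive root, and $r_n=1$.*

*Proof.* Assume inductively that $m_{n-2}\le0$ up to $s_{n-2}\ge s_N$, and that $m_{n-2}\ge0$ afterwards. Theorem 1 gives $m_n<0$ on $(0,s_{n-2}]$. Beyond $s_{n-2}$, Lemma 2 gives $dm_n/du\ge n\,m_{n-2}$. The right side is a nonnegative, nonzero polynomial in $x$ there, so $m_n$ increases strictly to $+\infty$. ∎

For $N=2$, the hypotheses are those of Liénard. On his whole class, and in particular for the van der Pol equation with any $\epsilon>0$, we thus have $l=r_n=1$ at every order.

Theorem 2 also applies to

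$$F=x(x^2-1.6^2)(x^2-4)(x^2-9).$$

For this example, [10] computed $r_2=r_4=3$ and $r_6=1$, and conjectured $r_n=1$ from then on. Formula (7), with $n=2$ and $n'=6$, reads

$$\tfrac16m_6(s)=\phi(s)\big(\phi(s)^2+2s\big)^2+\int_0^s\phi(u)\Big(\big(\phi(u)+\phi(s)\big)^2+2\phi(s)^2+3s+u\Big)du .$$

On $[0,3]$ we have $F\le2\cdot0.72^2\cdot6.44<7$, and $F$ increases beyond $3$. Choose $s$ with $\phi(s)=7$. Then $s<5$, so the first term is less than $7\cdot59^2$. The positive part of the integral is less than $5\cdot7\cdot314$. Together they are less than $36000$.

On $3\le u\le4$ we have $\phi<-50$: this holds at both ends, and $|F|$ is log-concave between consecutive roots. That interval contributes less than $-50\cdot43^2<-92000$. Hence $m_6(s)<0$. Given the computed value $r_6=1$, it follows that $F(x_6)>7$, and Theorem 2 yields $r_n=1$ for all even $n\ge6$.

The next theorem shows how far the general conjecture holds. It also shows that the implication "$r_n=0\Rightarrow r_{n'}=0$" of Theorem 1 has no unconditional analogue for $r_n=1$.

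**Theorem 3.**

**i** *If $\deg F\le5$, then $l\le r_n$ for every even $n$.*

**ii** *Let $L\ge3$ be odd and $N\ge2$ even. In every odd degree at least $2L+1$, there is an $F$ with $r_2=\dots=r_N=1$ and $l\ge L$. There is also an $F$ of that degree with $r_2=\dots=r_N=1$ and $r_{N+2}=L$.*

*Proof.* We know that $l\ge1$ implies $r_n\ge1$. If the coefficients of $F$ do not change sign, then $l=0$. If they change sign once, Liénard's theorem applies to $F$ or to $-F$, so $l=1$. If they change sign twice, $R_n$ has the same sign near $0$ and near infinity. Then $r_n$ is even, while $l\le2$ by [2]. This proves **i**.

For **ii**, take $F=\epsilon F_0$ with $F_0=\sum f_ix^{2i+1}$, and let $\Gamma=\partial_\epsilon G|_{\epsilon=0}$. We have $1/G=w-\phi-\int_0^uG$, and $G^{-2}=w^2-2u$ at $\epsilon=0$. Therefore

$$(w^2-2u)\,\Gamma=F_0+\int_0^u\Gamma .$$

The coefficients $\Gamma_n$ of $w^{-n}$ satisfy $\Gamma_2=F_0$ and $\Gamma_{n+2}=2u\Gamma_n+\int_0^u\Gamma_n$. With $I_j=\int_0^{\pi/2}\cos^{2j}t\,dt$, this gives

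$$m_n=n\epsilon\,x^{n-1}\big(P_n(x^2)+O(\epsilon)\big),\qquad P_n(z)=\sum_if_i\,\frac{I_{i+1}}{I_{i+n/2}}\,z^i .$$

The remainder is a polynomial in $x^2$ and $\epsilon$. Put also $P_\infty(z)=\sum f_iI_{i+1}z^i$. This is the Poincaré–Melnikov polynomial, and each of its simple positive roots produces a limit cycle for small $\epsilon$ [3].

Let $n'$ be $N+2$ or $\infty$, and let $n\le N$. We obtain $P_n$ by multiplying the $i$-th coefficient of $P_{n'}$ by a number $c_i>0$. We claim that

$$c_{i+1}-c_i=\int_0^1v^i\,\omega(v)\,dv\quad\text{for some }\omega>0 . \tag{9}$$

If $n'=\infty$, then $c_i=1/I_{i+n/2}$, and Wallis' formula gives $\omega=\pi^{-1}v^{n/2}(1-v)^{-1/2}$. If $n'$ is finite, then

$$c_i=\prod_{j}\frac{i+j+\frac12}{i+j+1}=1-\sum_j\frac{\alpha_j}{i+j+1},\qquad\alpha_j=\frac12\prod_{k\ne j}\Big(1-\frac1{2(k-j)}\Big)>0,$$

where $j$ and $k$ run from $n/2$ to $n'/2-1$. So (9) holds with $\omega=(1-v)\sum\alpha_jv^j$.

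Choose $F_0$ so that $P_{n'}=(z-1)^L$. By (9),

$$P_n(z)=c_0(z-1)^L+\int_0^1\frac{(z-1)^L-(vz-1)^L}{1-v}\,\omega(v)\,dv .$$

Since $L$ is odd, this is positive for $z\ge1$. For $0\le z<1$, put $t=z/(1-z)$. Then

$$\frac{P_n(z)}{(1-z)^L}=-c_0+\int_0^1\frac{(1+(1-v)t)^L-1}{1-v}\,\omega(v)\,dv .$$

The right side is negative at $t=0$ and has positive derivative. So each $P_n$ with $n\le N$ has exactly one root in $[0,\infty)$, and this root is positive and simple.

This property survives a small perturbation that splits the root of $P_{n'}$ into $L$ simple ones. All the root counts then survive the addition to $F_0$ of a sufficiently small positive monomial of any higher odd degree.

It remains to exclude large roots of $R_n$. Choose $X$ such that $X^2$ exceeds the real roots of the finitely many $P_n$ concerned, and such that $F_0(x)=\max_{[0,x]}F_0>0$ for $x\ge X$. For small $\epsilon>0$, each $m_n$ has as many roots in $(0,X]$ as $P_n(x^2)$, all simple, and it is positive at $X$. By Lemma 2 and induction on $n$, it stays positive beyond $X$. The choices $n'=\infty$ and $n'=N+2$ give the two examples. ∎

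Thus seven is the least degree in which $l\le r_n$ can fail. By [6], the septic examples of the first kind have exactly three cycles.

We finally consider upper bounds. We assume:

**(H)** *$F'(0)<0$, the function $F'$ is increasing for $x>0$, and $F'(x)/x$ is nondecreasing for $x>0$ wherever $F'>0$.*

This holds whenever $\deg F\ge3$, the linear coefficient is negative and the other coefficients are nonnegative. It is unaffected by multiplying $F$ by a positive constant. Under (H) there is exactly one limit cycle, whose amplitude we call $a$. Put

$$S_n(x)=\int_0^xR_n(\xi)\,d\xi=-\int_0^um_n .$$

**Theorem 4.** *Assume* (H), *and let $n\ge2$ be even.*

**i** *The polynomial $S_n$ has exactly one positive root $X_n$, and*

$$x_n<a<X_n<(3n+3)^{2/(n+1)}\,a. \tag{10}$$

**ii** *For odd $j\le n-3$, the polynomial $g_{j,n}$ has exactly one positive root, and this root exceeds $a$. For fixed $j$, these roots stay bounded away from $a$ as $n\to\infty$.*

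*Proof of* **i**. Write $m=m_n$ and $s_*=a^2/2$. By Theorem 2, $m$ is negative on $(0,s_n)$ and positive afterwards. So $S_n$ has exactly one positive root. By (H), $\phi$ decreases to a minimum $-p$ at a point $d<s_2$, and it is increasing and convex on $[d,\infty)$.

Since $F(x)/x$ is increasing, $F(x\xi)/x$ increases with $x$ for each $\xi>0$. Scaling and Lemma 2 then show, in the manner of Massera's uniqueness argument [20], that

$$m_n/x^{n-1}\ \text{ and }\ g_{j,n}/x^{n-j}\ \ (j\text{ odd})\ \text{ are nondecreasing in }x>0. \tag{11}$$

The right half of the cycle runs from $(0,b)$ to $(0,-b)$. It consists of two graphs $y_+>\phi>y_-$ over $[0,s_*)$. As in [5,6], put $A=y_+-\phi$ and $B=\phi-y_-$, and let $C=1/A+1/B$. Then

$$A'=-\frac1A-\phi',\qquad B'=-\frac1B+\phi' .$$

Since $C=(y_--y_+)'$ and $h_n(0,b)=h_n(0,-b)$, we have

$$\int_0^{s_*}C\,du=2b,\qquad\int_0^{s_*}C\,m\,du=0. \tag{12}$$

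We show that $C$ is increasing. The function $A^2-B^2$ vanishes at both ends and has derivative $-2\phi'(A+B)$. Hence $A>B$ on $(0,s_*)$.

Next, let $\beta=1/B-\phi'$. It is positive on $(0,d]$ and tends to $+\infty$ at $s_*$. On $[d,s_*)$ it satisfies $\beta'=\beta/B^2-\phi''\le\beta/B^2$, so if it were ever nonpositive it would remain so. Thus $\beta>0$ throughout. It follows that $C>\phi'$ and

$$C'=C\left(\frac1{A^2}+\beta\Big(\frac1B-\frac1A\Big)\right)>0 .$$

By (12),

$$\int_0^{s_*}m\,du=\int_0^{s_*}\Big(1-\frac{C(u)}{C(s_n)}\Big)m\,du<0 .$$

Therefore $X_n>a$.

For the last inequality in (10), put

$$M=m(s_*),\qquad E=\int_0^{s_n}|m|\,du,\qquad J=\int_0^{s_n}C\,|m|\,du .$$

By (11) and (12), $J=\int_{s_n}^{s_*}Cm\,du\le2bM$. Since $C\ge C(0)=2/b$, we obtain

$$E\le b^2M. \tag{13}$$

For strong damping we need a second estimate. It rests on the inequality

$$|m(u)|\ge\big(|\phi(u)|/p\big)^{n-1}\,|m(u_0)|\qquad\text{for }0\le u_0\le u,\ \ d\le u<s_2. \tag{14}$$

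To prove (14), let $\lambda=|\phi(u)|/p\le1$ and $v_0=u-\lambda^2u_0$. Define $\tilde\phi=0$ on $[0,v_0]$, and $\tilde\phi(v)=\lambda\phi((v-v_0)/\lambda^2)$ on $[v_0,u]$. Then $\phi\le\tilde\phi$ on $[0,u]$:

- For $v\le v_0$, we have $\phi(v)\le0$.
- For $d\le v\le u$, we have $\phi(v)\le-\lambda p\le\tilde\phi(v)$.
- For $v_0\le v\le d$, we have $(v-v_0)/\lambda^2\le v$, and $\phi$ is nonpositive and decreasing on $[0,d]$.

Also, $\tilde h_n(v_0,y)=(y^2+2v_0)^{n/2}$. Lemma 2, linearity and scaling give

$$m(u)\le\tilde m_n(u)=\sum_{i=1}^{n/2}\binom{n/2}{i}(2v_0)^{n/2-i}\lambda^{2i-1}m_{2i}(u_0)\le\lambda^{n-1}m(u_0),$$

because every $m_{2i}(u_0)$ is nonpositive. This proves (14).

Choose $u_1\in(d,s_2)$ with $\phi(u_1)=-(1-1/n)p$. For $u_0\le u_1$, (14) and $C>\phi'$ give

$$J\ge|m(u_0)|\int_{u_1}^{s_2}\phi'\,\Big(\frac{|\phi|}p\Big)^{n-1}du=|m(u_0)|\,\frac pn\Big(1-\frac1n\Big)^n\ge\frac{p}{4n}\,|m(u_0)| .$$

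For $u\ge u_1$, convexity gives $C>\phi'\ge p/(ns_*)$. Splitting $E$ at $u_1$, we find

$$E\le\frac{4ns_*J}p+\frac{ns_*J}p\le5n\,a^2M\,\frac bp. \tag{15}$$

To combine these estimates, let $\eta=-p-y_-$. It is negative at $s_*$. Wherever it is positive, $B\ge\eta$, and so $(\eta^2)'=-2\eta/B\ge-2$. Hence $b\le p+a$. Using (13) if $p\le3a$, and (15) otherwise, we obtain $E\le8na^2M$ in both cases.

Finally, (11) gives $m\ge M(x/a)^{n-1}$ for $x\ge a$. Since $S_n(X_n)=0$,

$$\frac{a^2M}{n+1}\Big(\big(X_n/a\big)^{n+1}-1\Big)\le\int_{s_*}^{X_n^2/2}m\,du\le E\le8na^2M .$$

Thus $(X_n/a)^{n+1}\le1+8n(n+1)<(3n+3)^2$.

*Proof of* **ii**. The function $\psi^*(w)=-\psi(-w)$ solves (3) with $-\phi$ in place of $\phi$. From $\psi=w-\int_0^uG$ and (5),

$$\psi^*-\psi=-2\sum_{k\ge2\text{ even}}\frac{S_k}k\,w^{-k}.$$

For odd $j$, we have

$$\psi^{-j}-(\psi^*)^{-j}=(\psi^*-\psi)\,\Pi,\qquad\Pi=\sum_{i=1}^j\psi^{-i}(\psi^*)^{-(j+1-i)}\in\mathcal P .$$

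Let $\pi_i$ be the coefficient of $w^{-i}$ in $\Pi$. Then $\pi_i=0$ for $i\le j$, $\pi_{j+1}=j$, and $\pi_i\ge0$ for even $i$ by (8). The coefficients of $w^{-n}$ in $\psi^{-j}$ and $(\psi^*)^{-j}$ are opposite, so (5) becomes

$$g_{j,n}=-\frac nj\sum_{k=2,4,\dots,n-j-1}\pi_{n-k}\,\frac{S_k}k. \tag{16}$$

By **i**, $g_{j,n}$ is negative on $(0,a]$ and positive for large $x$. By (11), it has only one positive root.

Orbits outside the cycle show that $\psi_{s_*}$ maps $(-\infty,-b)$ increasingly onto $(-\infty,F(a))$, and $(b,\infty)$ into $(F(a),\infty)$. As $F(a)>0$, there is a $\rho>b$ with $\psi_{s_*}(\pm\rho)>0$. Fix $s>s_*$ so close to $s_*$ that $\psi_s(\pm\rho)$ still exist and are positive.

Then $\psi_s$ is holomorphic in a neighbourhood of $\{|w|\ge\rho\}$. It has no nonreal zero, and it is increasing on the two real half-lines. Its only zero in this set is therefore a simple zero $w_0<-\rho$. By the residue theorem, as $n\to\infty$,

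$$\langle w^{n-1}\psi_s^{-j}\rangle=\binom{n-1}{j-1}\frac{w_0^{\,n-j}}{(\partial_w\psi_s(w_0))^{j}}\,(1+o(1))+O(\rho^n).$$

This is negative for large even $n$, because $n-j$ is odd. The root of $g_{j,n}$ then exceeds the fixed number $\sqrt{2s}>a$. ∎

Identity (16) explains the upper bounds noticed in [10]. The convergence of these bounds to the amplitude, suggested there, does not occur. The roots $X_n$ do converge, and the first of them, $X_2$, is the Yang–Zeng bound.

The uniformity in (10) is not shared by the lower bounds. For the van der Pol equation, fix $n$ and let $\epsilon\to\infty$. With $F_0=x^3/3-x$, we have $m_n/\epsilon^{n-1}\to nF_0^{n-1}$. Hence $x_n\to\sqrt3$, although the relaxation cycle has amplitude tending to $2$.

In the same limit, $X_n$ tends to the positive root $X$ of $\int_0^XxF_0^{n-1}dx$. By Laplace's method, the negative part of this integral has order $n^{-1/2}(2/3)^n$, and the positive part has order $n^{-1}F_0(X)^n$. Therefore $X=2+(1+o(1))\log n/(9n)$. The order $\log n/n$ of the uniform error in (10) cannot be improved.

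To summarize, the lower bounds of Giacomini and Neukirch improve strictly at every step, for every odd polynomial $F$. Their conjecture holds on all of Liénard's class. Its first part holds up to degree five, and both parts fail from degree seven on. Under (H), one further integration of $R_n$ encloses the amplitude with an explicit error that does not depend on the system. Two observations of [10] are not settled here. We have not proved that $r_n\le2$ for every quintic, which is all that Theorem 1 leaves of part **ii** of the conjecture in that degree. Nor have we proved that the upper bounds decrease with $n$.
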